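\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\der}{\mathrm{d}}
\newcommand{\tg}{\widetilde g}
\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Smooth realisation of all Fefferman-Graham expansions in higher signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth conformal structure, the Fefferman-Graham construction solves the Ricci-flat equation only as a formal power series. We prove that in signature $(p,q)$ with $p,q\ge2$ every such series is, locally, the Taylor series of an exactly Ricci-flat ambient metric that is $C^\infty$ across the null cone. Hence the obstruction tensor is the only local obstruction to a smooth Ricci-flat ambient metric, and analyticity is not needed. More generally, the conformal infinity and the Neumann datum of a Poincar\'e-Einstein metric can be prescribed simultaneously in the smooth category. Both statements are false in definite signature, and the linearised problem is ill posed. The proof overcomes this by using the nonlinear interaction of waves with two-step nilpotent amplitudes.
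\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M,[g])$ be a smooth conformal manifold of signature $(p,q)$ and dimension $n=p+q$. We consider metrics
\begin{equation}\label{amb}
\tg=2\,\der t\,\der(\rho t)+t^2g_\rho,\qquad g_0=g,
\end{equation}
on $(0,\infty)\times M\times(-\rho_0,\rho_0)$, where $g_\rho$ is $C^\infty$ in all variables, including at $\rho=0$. We call $\tg$ a \emph{formal ambient metric} if $Ric(\tg)=O(\rho^\infty)$, and a \emph{Ricci-flat ambient metric} if $Ric(\tg)=0$. By the work of Fefferman and Graham \cite{FG85,FG12}, formal ambient metrics always exist when $n$ is odd. When $n$ is even they exist locally if and only if the obstruction tensor $\mathcal O$ vanishes. For real analytic data the series converge \cite{FG12,Ki}.

Which smooth conformal structures have a Ricci-flat ambient metric? Anderson, Leistner, Lischewski and Nurowski \cite{ALLN}, continuing \cite{LN,ALN}, approach this question by finding classes of Walker metrics for which the equations become linear and can be solved. We answer it locally in all signatures that are neither definite nor Lorentzian.

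\begin{theorem}\label{theo1}
Let $p,q\ge2$ and let $\tg$ be a formal ambient metric for a smooth conformal structure of signature $(p,q)$. Then, over some neighbourhood of any given point, there is a Ricci-flat ambient metric \eqref{amb} with the same Taylor series along $\rho=0$ as $\tg$.

In particular, a smooth conformal structure of this signature locally has a Ricci-flat ambient metric if and only if $n$ is odd or $\mathcal O=0$.
\end{theorem}

For example, this applies to the conformal structure of every smooth $(2,3,5)$-distribution. Theorem \ref{theo1} follows from a result about Poincar\'e metrics that also allows odd powers and logarithms in the expansion. We put $\vartheta=z\partial_z$, and $O(z^\infty)$ always refers to a tensor together with all its derivatives.

\begin{theorem}\label{theo2}
Let $g$ be a smooth metric of signature $(p,q)$, $p,q\ge2$, near $0\in\RR^n$. Let $\gamma(z)$ be a smooth family of metrics, defined for small $z>0$, with $\vartheta^k\partial_x^\alpha(\gamma-g)=O(z^2)$ for all $k,\alpha$. Assume that $g_+=z^{-2}(\der z^2+\gamma)$ satisfies $Ric(g_+)+ng_+=O(z^\infty)$. Then, for small $x$ and $z$, there is a smooth family $\gamma^*=\gamma+O(z^\infty)$ such that $g^*_+=z^{-2}(\der z^2+\gamma^*)$ satisfies
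\[Ric(g_+^*)=-ng_+^*.\]
\end{theorem}

The formal solutions are described in \cite[Theorems 3.10 and 4.8]{FG12}. There is a natural one-form $\mathsf D$ of $g$, which is zero for odd $n$, such that every trace-free symmetric tensor $k$ with $\dv k=\mathsf D$ determines a formal solution $\gamma=g+O(z^2)$, in powers of $z$ and $z^n\log z$, whose coefficient of $z^n$ has trace-free part $k$. No logarithms occur if $n$ is odd or $\mathcal O=0$, and no odd powers occur if $n$ is even or $k=0$. The tensor $k$ is called the Neumann datum. Borel's lemma and Theorem \ref{theo2} give:

\begin{corollary}\label{cor}
For $p,q\ge2$, every smooth pair $(g,k)$ with $\tr k=0$ and $\dv k=\mathsf D$ locally consists of the conformal infinity and the Neumann datum of an Einstein metric.
\end{corollary}

Some assumption on the signature is necessary. The following is an easy consequence of Biquard's unique continuation theorem \cite{Bi}.

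\begin{proposition}\label{riem}
For every odd $n\ge3$ there is a smooth Riemannian metric on $\RR^n$ that has no Ricci-flat ambient metric over any neighbourhood of the origin.
\end{proposition}

The earlier existence theorems for general smooth data rely on hyperbolicity or ellipticity. If $g$ is Riemannian, the equations are hyperbolic on the side $\rho>0$, and there the formal solutions are realised by results of Friedrich \cite{Fr}, Rodnianski and Shlapentokh-Rothman \cite{RS}, and Hintz \cite{Hi}. On the elliptic side, Gursky and Sz\'ekelyhidi \cite{GS} prescribe $g$ but not $k$. Enciso and Kamran \cite{EK} do the same for Lorentzian $g$ near the flat model. In general signature, the results on ambient holonomy of Graham and Willse \cite{GW} and of Hammerl \cite{Ha} give Ricci-flat metrics for analytic data and formal ones for smooth data.

For $p,q\ge2$, prescribing the whole expansion is a Cauchy problem for an ultrahyperbolic equation. In linear problems of this kind the data are subject to infinitely many constraints \cite{CW}. The difficulty is visible in the linear equations of \cite{ALLN}: the regular solution of $2\rho\,\partial_\rho^2h+(2-n)\partial_\rho h-\Box h=0$ with frequency $\xi$ grows like $\exp\sqrt{2|\rho\,g(\xi,\xi)|}$ on one of the two sides of the cone. Our proof therefore has to use the nonlinearity of the equations.

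It combines three known ideas. Gravitational waves of high frequency act like null dust \cite{CB,Bu}. The ray transform over null geodesics is invertible in flat space when $p,q\ge2$ \cite{Il,AS}. Finally, a linearisation that is not surjective may become so at a well chosen nearby point, as in Nash's embedding theorem \cite{Na} and Coron's return method \cite{Co}. Section \ref{approach} explains how they fit together.

Our results are local, and we make no claim about the holonomy of the metrics we construct. The method does not decide the Lorentzian case.

\section{The Fefferman-Graham equations in Poincar\'e form}

\subsection{Ambient metrics and Poincar\'e metrics}
On $\rho<0$, put $\rho=-z^2/2$, $\gamma(z)=g_\rho$ and $s=zt$. Then $\tg=s^2g_+-\der s^2$, so that $Ric(\tg)=Ric(g_+)+ng_+$. On $\rho>0$ the same holds for $-\tg$, with $\rho=z^2/2$ and $\gamma(z)=-g_\rho$.

\begin{proof}[Proof of Theorem \ref{theo1}, assuming Theorem \ref{theo2}]
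Apply Theorem \ref{theo2} on both sides of $\rho=0$. The two corrections vanish to infinite order as functions of $\rho$, so they join smoothly.

For the second statement we recall why $\dv k=\mathsf D$ has local trace-free solutions. Choose a frame of null geodesic vector fields $V_a$ and put $k=\sum f_aV_a\otimes V_a$. Then $\dv k=\sum\dv(f_aV_a)V_a$, which leaves one ODE for each $f_a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{riem}]
Let $g$ be Euclidean on $x^1<0$ and not conformally flat on any neighbourhood of $0$. A Ricci-flat ambient metric over a ball around $0$ gives a Riemannian Einstein metric $g_+$. Over $x^1<0$ it has the same expansion as hyperbolic space, because the formal ambient metric is unique for odd $n$. By \cite[Th\'eor\`emes 1 and 3]{Bi}, two Riemannian Poincar\'e-Einstein metrics with the same data $(g,k)$ near a boundary point are isometric near that point. Since Einstein metrics are analytic \cite{DK}, $g_+$ has constant curvature everywhere. Then $g$ is conformally flat, which is a contradiction.
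\end{proof}

For any metric $G$ on a subset of $\RR^n\times(0,\infty)$ we put
\begin{equation}\label{R}
\begin{split}
\cR(G)&=Ric(z^{-2}G)+nz^{-2}G\\
&=Ric(G)+\tfrac{n-1}{z}\nabla^2z+\big(\tfrac1z\Box z+\tfrac n{z^2}(1-|\der z|^2)\big)G,
\end{split}
\end{equation}
and $E(G)=\widehat{\cR(G)}$, where $\widehat T=T-\frac12(\tr T)G$. Derivatives and traces refer to $G$. The Bianchi identity of $z^{-2}G$ is $\delta E(G)=0$, with
\[\delta T=\dv T-\tfrac{n-1}zT(\nabla z,\cdot)+\tfrac1z(\tr T)\,\der z .\]
We call $G$ \emph{normal} if $G=\der z^2+\gamma(z)$. A tensor is \emph{tangential} if it is annihilated by $\partial_z$, and $T^\top$ denotes the tangential part of $T$. For normal $G$, with $f=T^\top$, $v_i=T_{iz}$ and a dot for $\partial_z$, we have
\begin{equation}\label{bianchi}
\begin{split}
(\delta T)_i&=\dot v_i+\big(\tfrac12\tr\dot\gamma-\tfrac{n-1}z\big)v_i+(\dv_\gamma f)_i,\\
(\delta T)_z&=\dot T_{zz}+\big(\tfrac12\tr\dot\gamma-\tfrac{n-2}z\big)T_{zz}+\dv_\gamma v-\tfrac12\langle\dot\gamma,f\rangle+\tfrac1z\tr f .
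\end{split}
\end{equation}
This is a triangular system of ODEs, whose integrating factors are powers of $z$ times $|\det\gamma|^{1/2}$. Hence a tangential $f=O(z^\infty)$ has a unique \emph{completion}, that is, a tensor $T=O(z^\infty)$ with $T^\top=f$ and $\delta T=0$. In particular, it is enough to solve $E(G)^\top=0$.

\subsection{The linearised equations}
Let $L$ be the derivative of $E$ at a normal metric $G$. For a vector field $Z$ let $K_Zh=z^2\mathcal L_Z(z^{-2}h)$. Then
\begin{equation}\label{gauge}
\begin{gathered}
L(K_ZG)=\mathcal L_ZE(G),\\
(K_ZG)_{zz}=2(\dot Z^z-Z^z/z),\qquad (K_ZG)_{iz}=\gamma_{ij}\dot Z^j+\partial_iZ^z .
\end{gathered}
\end{equation}
So any $h=O(z^\infty)$ can be made tangential by adding a term $K_ZG$, where $Z$ is again found by integration from $z=0$.

The following gauge is the curved analogue of one used by Tsamis and Woodard \cite{TW}. In it, no tangential derivative has a singular coefficient.

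\begin{lemma}\label{wave}
Let $\beta h=\delta\widehat h=\dv h-\frac12\der\tr h-\frac{n-1}zh(\partial_z,\cdot)$, and for a one-form $\omega$ let $B\omega=\operatorname{Sym}\nabla\omega-\frac1z\omega(\partial_z)G$. Then
\[\cR'(G)h=-\tfrac12Ph+B\beta h,\qquad \beta P=P_1\beta+\mathcal C .\]
Here $P$ and $P_1$ are equal to $\Box-\frac{n-1}z\nabla_{\partial_z}$ up to terms of order zero, which are built from the curvature, $\nabla^2z$ and at most two factors $1/z$. The operator $\mathcal C$ has order one, and its coefficients are linear in $\cR(G)$, $\cR(G)/z$ and $\nabla\cR(G)$.
\end{lemma}

\begin{proof}
Put $\omega=\dv h-\frac12\der\tr h$. Up to order zero, the variations of $Ric$, $\nabla^2z$ and $\Box z$ are
\[-\tfrac12\Box h+\operatorname{Sym}\nabla\omega,\qquad \tfrac12\nabla_{\partial_z}h-\operatorname{Sym}\nabla(h(\partial_z,\cdot)),\qquad-\omega(\partial_z).\]
Inserting them into \eqref{R} gives the first formula. Linearising $\beta\cR=0$ gives the second, with $P_1=2\beta B$. In $\beta B\omega$, the two summands of $B\omega$ contribute the terms $\mp\frac{n-1}{2z}\der(\omega(\partial_z))$. These cancel, so $P_1$ has the stated form.
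\end{proof}

\subsection{Our approach}\label{approach}
We have to remove the error of a formal solution by a correction that is $O(z^\infty)$. An error at height $z\approx d$ whose frequency exceeds a fixed power of $1/d$ can be transported away from $z=0$ by geometric optics. For lower frequencies this is impossible, and here we use null geodesics that run almost parallel to $z=0$.

Along a countable family of them, accumulating at $z=0$, we place thin disjoint tubes. Each tube carries a wave with amplitude $\ell\otimes\ell-4c\,\ell'\otimes\ell'$, where $\ell$ and $\ell'$ are null. Both summands are two-step nilpotent, as in the ansatz of \cite{ALLN}, and to leading order neither interacts with itself. Their mutual interaction is null dust with density proportional to $c$, of either sign. We treat the numbers $c$ as additional unknowns (Section \ref{towards}), show that the enlarged linearisation is almost surjective (Section \ref{linear}), and finish with a Nash-Moser iteration (Section \ref{exact}).

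\section{Towards a surjective linearisation}\label{towards}

\subsection{Conventions}
We write $X=(x,z)$ and $Y=(x,\log z)$. Let $\eta$ be the standard metric of signature $(p,q)$. We use a small constant $\epsilon_0$ and a much smaller constant $\epsilon$, both depending only on $n$. After a linear change of $x$, a dilation of $X$ and a cutoff, the formal solution $G_0=\der z^2+\gamma$ of Theorem \ref{theo2} is defined on $\RR^n\times(0,\infty)$, is independent of $z$ for $z\ge1$, and satisfies $E(G_0)=O(z^\infty)$ for $|x|\le20$ as well as
\begin{equation}\label{small}
|\partial_x^\alpha(g-\eta)|+z^{-2}|\vartheta^k\partial_x^\alpha(\gamma-g)|\le C_{k\alpha},\qquad C_{k\alpha}\le\epsilon\ \text{ for }k,|\alpha|\le2 .
\end{equation}
Let $L_0=E'(G_0)$. We will solve the equations on
\[\Omega=\{|x|\le1,\ 0<z\le z_0\},\]
where $z_0$ is chosen last. All constants, including those in exponents, are independent of $z_0$. We fix
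\[\kappa_0=4n+8,\qquad K=2\kappa_0+2,\qquad\kappa=2K(2n+1)+4 .\]
We write $b=O_\Theta(A)$ if $|\partial_X^\alpha b|\le C_\alpha A\Theta^{|\alpha|}$ for all $\alpha$.

All normal metrics that we use satisfy
\begin{equation}\label{near}
\|\gamma-\eta\|_{C^2}\le C\epsilon,\qquad|\dot\gamma|\le C\epsilon z .
\end{equation}
For bounded velocities and affine parameter $|s|\le10$, their geodesic flow is $C^1$-close to the flat one. Along a geodesic we have $z''=\frac12\dot\gamma(x',x')=O(\epsilon z)$, and therefore
\begin{equation}\label{up}
z(s)\ge z(0)/2\quad\text{for }0\le s\le10,\quad\text{if }z'(0)\ge0 .
\end{equation}
If the second derivatives of the metric are $O_\Theta(1)$, then by Gronwall's inequality so are the first derivatives of the flow.

\subsection{Geometric optics}
We need two kinds of phase functions $\varphi$ for a normal metric $G$, both with $\der_X\varphi\neq0$:
\begin{enumerate}
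\item[(a)] $|\der\varphi|^2=0$ on a tube of null geodesics, $\Sigma$ is a cross section of the tube, and $\mathbf P=P$;
\item[(b)] $\varphi$ depends on a further variable $s\in[0,10]$, $\partial_s\varphi+\frac12|\der_X\varphi|^2=0$, $\Sigma=\{s=0\}$, and $\mathbf P=P+2i\mu\partial_s$.
\end{enumerate}
An \emph{amplitude} is a formal Laurent series $b=\sum\mu^{-l}b_l$ of symmetric tensors. A subscript $\varphi$ denotes conjugation by $\ee^{i\mu\varphi}$. Thus
\[\mathbf P_\varphi=2i\mu\mathcal T+P,\qquad\mathcal T=\partial_s+\nabla_{\nabla\varphi}+\tfrac12\big(\Box\varphi-\tfrac{n-1}z\partial_z\varphi\big),\]
where $\partial_s$ is omitted in case (a). Similarly $\beta_\varphi=i\mu\sigma+\beta$, where the symbol $\sigma b=\widehat b(\nabla\varphi,\cdot)$ is surjective. If $J$ is a right inverse of $\sigma$, depending smoothly on $G$ and $\der_X\varphi$, then
\[\cJ=(i\mu)^{-1}J\sum_{k\ge0}\big(-(i\mu)^{-1}\beta J\big)^k\]
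is a formal right inverse of $\beta_\varphi$. We write $\equiv$ for equality of formal series up to terms that contain $\cR(G)$ or one of its derivatives, at the same point, as a factor.

\begin{lemma}\label{wkb}
Let $f$ be an amplitude with $\beta_\varphi f\equiv0$, and let $a$ be an amplitude along $\Sigma$. Then there is an amplitude $b$, supported on the characteristics that meet the supports of $f$ and $a$, such that
\[\beta_\varphi b=0,\qquad\mathbf P_\varphi b\equiv f,\qquad(1-J\sigma)(b-a)|_\Sigma=0 .\]
In case (b) we have $b|_\Sigma=a-\cJ\beta_\varphi a$.

If $\partial^2G$ and $\partial^2\varphi$ are $O_\Theta(1)$, the Euclidean length of $\der_X\varphi$ is comparable to $1$, $1/z\le C\Theta$, $f=0$ and $a=a_0=O_\Theta(A)$, then $b_l=O_\Theta(A\Theta^{(n+2)(l+1)})$.
\end{lemma}

\begin{proof}
We solve $(\mathbf P_\varphi-\cJ\mathcal C_\varphi)b=f-\cJ\beta_\varphi f$. Since $\cJ\mathcal C_\varphi$ contains no positive power of $\mu$, this is a recursive sequence of transport equations for the $b_l$. We fix their initial values by the last condition of the lemma together with $i\sigma b_l+\beta b_{l-1}=0$ on $\Sigma$. By Lemma \ref{wave}, $\beta_\varphi b$ solves the homogeneous transport equations that belong to $P_1$. It vanishes on $\Sigma$, hence everywhere. In case (b), $a-\cJ\beta_\varphi a$ satisfies the same two initial conditions and so is equal to $b|_\Sigma$.

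The singular coefficient of $\mathcal T$ is removed by the factor $z^{(n-1)/2}$, so inverting $\mathcal T$ costs at most a factor $\Theta^n$. The coefficient of $\mu^{-k}$ in $P-\cJ\mathcal C_\varphi$ costs at most $\Theta^{k+2}$. The estimate follows by induction.
\end{proof}

\subsection{Tubes of null dust}
In the coordinates $Y$, a velocity $\theta=(\omega,\upsilon)$ has square length $q_Y(\theta)=\gamma(\omega,\omega)+z^2\upsilon^2$. The geodesic equations of $G_0$ are
\begin{equation}\label{geod}
\omega'=-\Gamma^\gamma(\omega,\omega)-\upsilon\,\gamma^{-1}(\vartheta\gamma)\omega,\qquad\upsilon'=-\upsilon^2+\tfrac12z^{-2}(\vartheta\gamma)(\omega,\omega),
\end{equation}
where $\Gamma^\gamma$ denotes the Christoffel symbols of $\gamma$. By \eqref{small}, the coefficients are bounded with all their $Y$-derivatives, uniformly as $z\to0$.

Let $\cP$ be the $(2n+1)$-dimensional manifold of pairs $(Y,\theta)$ such that $|x|<4$, $z$ is small, $q_Y(\theta)=0$, and $\theta$ is within $2\epsilon_0$ of a vector $(\omega_++\omega_-,0)$, where $\omega_+\in\RR^p$ and $\omega_-\in\RR^q$ are unit vectors. Let $\cP_0\subset\cP$ be defined in the same way with $|x|\le3$ and $\epsilon_0$. A point of $\cP$ determines a null geodesic $\Gamma:[-5,5]\to\{|x|<20\}$. Its ends lie in $|x|>2$, and $z$ changes along it by less than a factor $2$.

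We identify a symmetric tensor $T$ with the distribution $\psi\mapsto\int\langle T,\psi\rangle z^{1-n}\mathrm{vol}_{G_0}$ on symmetric tensors, and we put
\[[\Gamma](\psi)=\int_{-5}^5\psi(\Gamma',\Gamma')\,\der s .\]

\begin{lemma}\label{tubes}
There are pairwise disjoint tubes of null geodesics, indexed by $j$ and lying at heights $z\approx d_j\to0$, with phase functions $\varphi_j$ of type (a) and functions $a_j$ supported in the tubes, such that:
\begin{enumerate}
\item $\mathcal Ta_j=0$, and $a_j$ and $\der\varphi_j$ are $O_{d_j^{-\kappa}}(d_j^{-C})$;
\item $D_j:=a_j^2\,\der\varphi_j\otimes\der\varphi_j$ equals $\int[\Gamma]\,\der\pi_j$ for a probability measure $\pi_j$ on $\cP$;
\item for every point of $\cP_0$ at small height $z$, some $\pi_j$ is supported within distance $Cz^K$ of this point.
\end{enumerate}
\end{lemma}

\begin{proof}
For each small dyadic $d$, cover the part of $\cP$ with $d/2\le z\le d$ by $O(d^{-K(2n+1)})$ balls of radius $d^K$. We successively choose one geodesic from each ball. The geodesics that pass within $Y$-distance $\varrho$ of a given one form a set of measure $O(\varrho^{n-1})$. Take $\varrho=d^{\kappa-3}$. Only $O(d^{-K(2n+1)})$ earlier choices lie at a comparable height, so the excluded set has measure $O(d^{K(2n+1)+1})$ and cannot fill a ball. Thus the chosen geodesics can be kept at distance $\varrho$ from each other.

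For each of them, take a hyperplane $\Sigma=\{x^i=\mathrm{const}\}$ through $\Gamma(0)$ that is uniformly transversal to $\Gamma$. Let $\varphi$ be the solution of $|\der\varphi|^2=0$ that is linear in $X$ on $\Sigma$ and has $\nabla\varphi=\Gamma'$ along $\Gamma$. No caustics occur, by \eqref{near}. The tube consists of the characteristics through the $X$-ball of radius $d^\kappa$ in $\Sigma$. They stay within $Y$-distance $Cd^{\kappa-1}$ of $\Gamma$, so the tubes are disjoint.

Let $a$ solve $\mathcal Ta=0$ with a bump function on this ball as initial value. Then $z^{1-n}a^2\nabla\varphi$ is divergence free. We normalise its flux through $\Sigma$ to be $1$ and take the flux measure as $\pi_j$.
\end{proof}

From now on we keep only the tubes that meet $\Omega$.

\subsection{Waves with nilpotent amplitudes}
For a weight $w(z)$, we write $O(w^{a-})$ for a tensor all of whose derivatives are $O(w^{a'})$ for every $a'<a$.

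\begin{proposition}\label{waves}
There is a smooth positive function $w(z)=O(z^\infty)$ on $(0,1]$ such that, for all $k$, $l$ and $C$,
\begin{equation}\label{w}
|\partial_z^kw^{\pm1}|\le C_kz^{-k-1}w^{\pm1},\qquad\frac{w(d)}{w(z)}\le\frac{C'}{d}\Big(\frac dz\Big)^l\ \text{ if }z\ge d/C,
\end{equation}
with $C'=C'(l,C)$. Moreover, there is a tangential tensor $H(c)$ on $|x|\le2$, depending polynomially on a sequence $c=(c_j)$, such that
\begin{equation}\label{dust}
H(c)=O(w^{1/2-}),\qquad E(G_0+H(c))=\sum_jw(d_j)c_jD_j+w\cdot O(z^\infty).
\end{equation}
For every $l$ and sufficiently small $z_0$, these estimates are uniform for complex $c_j$ with $|c_j|\le d_j^{-l}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We fix a tube and drop the index $j$. The screen bundle of $\der\varphi$ has signature $(p,q-1)$ and hence is indefinite. So there are null covectors $\ell,\ell'$ orthogonal to $\der\varphi$, parallel along the characteristics, with $\langle\ell,\ell'\rangle=1$. The tensor
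\[b_1=a\,(\ell\otimes\ell-4c\,\ell'\otimes\ell')\]
satisfies $\sigma b_1=0$ and $\mathcal Tb_1=0$. Lemmas \ref{wave} and \ref{wkb} give a formal series $U=\ee^{i\nu\varphi}(\nu^{-1}b_1+\dots)$, affine in $c$, with $L_0U\equiv0$. Let $W=\operatorname{Re}U$. If $Q$ denotes the quadratic term of $E$ at $G_0$, then
\[Q(W,W)=\tfrac12Q(U,\overline U)+\tfrac12\operatorname{Re}Q(U,U).\]

The first summand does not oscillate. In its leading term both derivatives fall on the exponentials, so this term can be computed from a plane wave in flat space. For a plane wave with screen metric $S(\varphi)$, the Ricci tensor is
\[\big(-\tfrac12\tr(S^{-1}S'')+\tfrac14\tr((S^{-1}S')^2)\big)\,\der\varphi^2 .\]
For $S=1+\nu^{-1}b_1\cos\nu\varphi$, the quadratic part has mean value $-\frac18\langle b_1,b_1\rangle\der\varphi^2=cD$, which is trace free. Hence $\frac12Q(U,\overline U)=cD+O(\nu^{-1})$.

The Bianchi identity at second order gives $\delta Q(U,U)\equiv0$. By Lemmas \ref{wave} and \ref{wkb} with $\mu=2\nu$, there is a series $W_2$ with $L_0W_2\equiv-\frac12\operatorname{Re}Q(U,U)$. All coefficients of $W$ and $W_2$ are supported in the tube and polynomial in $c$ of degree at most two. Each of their derivatives is bounded by a power of $1/d$.

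\emph{Step 2.} Let $\tau=\log(1/z)$. We call a smooth function $m(\tau)\ge1$ \emph{slow} if it increases to $\infty$ and each of its derivatives is $O(1/(1+\tau))$. Every function that tends to $\infty$ eventually exceeds some slow function.

Choose $\nu(z)=z^{-m_1}$, with $m_1$ so slow that every derivative of $E(G_0)$ is $O(\nu^{-\infty})$ on $|x|\le20$. In the $j$-th tube put $\nu=\nu(d_j)$, and truncate the series at an order that tends to $\infty$ sufficiently slowly with $j$, as in Borel's lemma. Then each derivative of $W$ and $W_2$ is bounded by a power of $\nu$, and
\[L_0W=O(\nu^{-\infty}),\qquad L_0W_2+Q(W,W)=cD+O(z^\infty),\]
with all derivatives.

Next choose $w=\nu^{-m_2}$, with $m_2$ so slow that every derivative of $E(G_0)$ and of $L_0W$ is $O(w^2)$. Then $\vartheta\log w\to\infty$, and every $\vartheta^k\log w$, $k\ge1$, is $O(\log^2(2+\tau))$ or at worst bounded by a power of $\tau$; for $k=1$ the first bound holds. This gives \eqref{w}. The metric
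\[G_1=G_0+h_1+h_2,\qquad h_1=\sum w(d_j)^{1/2}W_j,\qquad h_2=\sum w(d_j)W_{2,j},\]
has $h_1=O(w^{1/2-})$ and $h_2=O(w^{1-})$. Since the tubes are disjoint, Taylor's formula shows that $E(G_1)$ is given by the right-hand side of \eqref{dust}.

\emph{Step 3.} It remains to make $G_1$ normal. By \eqref{gauge} there are vector fields $Z_1=O(w^{1/2-})$ and $Z_2=O(w^{1-})$ for which
\[h_1+K_{Z_1}G_0\quad\text{and}\quad h_2+K_{Z_1}h_1+\tfrac12K_{Z_1}^2G_0+K_{Z_2}G_0\]
are tangential. Let $H(c)$ be the sum of these two tensors. With $Z=Z_1+Z_2$ we have $G_0+H=(1+K_Z+\frac12K_Z^2)G_1+O(w^{3/2-})$. The naturality of $E$, expanded to second order, gives
\[E(G_0+H)=(1+\mathcal L_Z+\tfrac12\mathcal L_Z^2)E(G_1)+O(w^{3/2-})=E(G_1)+O(w^{3/2-}).\]
All remainders above are unaffected by powers of $1/d_j$. This proves the uniformity in $c$.
\end{proof}

\subsection{The nonlinear map}
For tangential tensors $h=O(z^\infty)$ on $\Omega$, and for pairs $u=(h,c)$ with $c_j=O(d_j^\infty)$, we use the norms
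\[\|h\|_k=\max_{|\alpha|\le k}\sup_\Omega z^{-\kappa(k-|\alpha|)}|\partial_X^\alpha h|,\qquad\|u\|_k=\|h\|_k+\sup_jd_j^{-\kappa k}|c_j| .\]
By \eqref{bianchi}, Theorem \ref{theo2} follows once we find a zero of
\[F(u)=w^{-1}E\big(G_0+H(c)+wh\big)^\top .\]
We write $F=\cA+N$, where $\cA$ is the linear map
\[\cA u=w^{-1}\Big(L_0(wh)+\sum w(d_j)c_jD_j\Big)^\top .\]
The value of $N(u)$ at $X$ is a smooth function of $X$, of the $2$-jet $j^2h(X)$ and of $c$, and it is holomorphic in the last two. By Proposition \ref{waves}, this function is $O(z^\infty)$ uniformly for $|j^2h|\le z^{-l}$ and $|c_j|\le d_j^{-l}$. In particular $\|F(0)\|_0\to0$ as $z_0\to0$. For $\|u\|_2\le1$ and every $l$, Cauchy's inequality gives
\begin{equation}\label{N}
\|N'(u)(h_1,c_1)\|_0\le C_l\big(\sup z^l|j^2h_1|+\sup d_j^l|c_{1,j}|\big),
\end{equation}
provided that $z_0$ is small. Cauchy's inequality also shows that all derivatives of this function are $O(z^\infty)$. We apply the usual estimates for compositions on the regions $d\le z\le2d$, where their constants are powers of $1/d$. For some $r_1$ and all $u$ with $\|u\|_{r_1}\le1$, we obtain
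\begin{equation}\label{tame}
\begin{split}
\|F(u)\|_k&\le C_k(1+\|u\|_{k+r_1}),\\
\|F'(u)v\|_k&\le C_k(\|v\|_{k+r_1}+\|u\|_{k+r_1}\|v\|_{r_1}),\\
\|F''(u)(v,\bar v)\|_k&\le C_k(\|v\|_{k+r_1}\|\bar v\|_{r_1}+\|v\|_{r_1}\|\bar v\|_{k+r_1}+\|u\|_{k+r_1}\|v\|_{r_1}\|\bar v\|_{r_1}).
\end{split}
\end{equation}

\section{Approximate solutions of the linear equations}\label{linear}

\subsection{Decomposition into modes}
Let $\chi(x)$ be a cutoff that is equal to $1$ on $|x|\le2$ and supported in $|x|\le3$. Let $\chi_1$ be equal to $1$ on $[\frac12,2]$ and supported in $[\frac14,4]$. A \emph{mode} $e$ is the real or imaginary part of
\[\chi(x)\chi_1(z/d)\,\ee^{i\zeta\cdot X}\,\der x^a\der x^b,\qquad\zeta\in\mathbb Z^{n+1},\quad d\le4z_0\text{ dyadic}.\]
Its \emph{scale} is $\lambda_e=|\zeta|+d^{-\kappa}$. We call $e$ \emph{high} if $|\zeta|\ge d^{-\kappa_0}$, and \emph{low} otherwise.

A tangential tensor supported in $|x|\le2$ is expanded into modes by a dyadic partition of unity in $z$, followed by Fourier series. A tensor $f$ on $\Omega$ is first extended to $|x|\le2$, $z\le2z_0$ by Seeley's reflection, which is bounded in all our norms, uniformly in $z_0$. This gives linear functionals $f\mapsto f_e$ with
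\begin{equation}\label{modes}
f=\sum f_ee,\qquad|f_e|\le C_k\lambda_e^{-k}\|f\|_k,\qquad\|e\|_k\le C_k\lambda_e^k,\qquad\sum\lambda_e^{-r_0}\le C,
\end{equation}
where $r_0=n+3$. Let $S_\Lambda$ be the operator that keeps only the modes with $\lambda_e\le\Lambda$ and the $c_j$ with $d_j^{-\kappa}\le\Lambda$. Then, for $l\ge0$,
\begin{equation}\label{smooth}
\|S_\Lambda u\|_{k+l}\le C\Lambda^{l+r_0}\|u\|_k,\qquad\|u-S_\Lambda u\|_k\le C\Lambda^{-l}\|u\|_{k+l+r_0}.
\end{equation}
Since $\lambda_e^{-1}\le Cz_0$, we also have $\|S_\Lambda u\|_k\le Cz_0\|u\|_{k+r_0+1}$. This keeps all smoothed arguments below in the domain of \eqref{tame}.

The aim of this section is the following result.

\begin{proposition}\label{key}
For every $m$ there is an $r$ with the following property. If $z_0$ is small and $\|u\|_r\le1$, then for every mode $e$ there is a $v_e$ with
\[\|v_e\|_k\le C_k\lambda_e^{k+r}\ \text{ for all }k,\qquad\|F'(u)v_e-e\|_0\le C\big(\lambda_e^{-m}+\lambda_e^r\|F(u)\|_r\big).\]
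The constants do not depend on $u$ or $e$.
\end{proposition}

In the proof, $f=(w/w(d))\,e$, and $A$ is an exponent that we can make as large as we please.

\subsection{High modes}\label{high}
Let $e$ be high, and put $\Theta=|\zeta|^{1/(2n+4)}$. Then $1/d\le\sqrt\Theta$, and $\lambda_e$ is bounded by a fixed power of $\Theta$. Let $u_*=(S_{\sqrt\Theta}h,c)$ and
\[G=G_0+H(c)+wS_{\sqrt\Theta}h .\]
We cut off $H(c)$ outside $\Omega$, so that it is supported in $|x|\le2$, $z\le2z_0$. Then $G$ is defined on the whole half space and satisfies \eqref{near}, and $\partial^2G=O_{\sqrt\Theta}(1)$ on $z\ge d/8$. We work with the complex mode and take real or imaginary parts at the end. After complex conjugation we may assume that $\zeta_z\ge0$.

\emph{Step 1: completion.} If $\zeta_z>\Theta$, we solve \eqref{bianchi} by a finite Neumann series for $i\zeta_z+\partial_z+O(1/z)$, in which each term gains a factor $\Theta^{-1/2}$. If $\zeta_z\le\Theta$, we absorb $\ee^{i\zeta_zz}$ into the amplitude and replace $\zeta_z$ by $0$. We then integrate \eqref{bianchi} exactly and cut off between $z=1$ and $z=2$.

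Put $\mu=|\zeta|$. In both cases we get a tensor $T=\ee^{i\zeta\cdot X}\,\widehat a$ with $T^\top=f$, where $a=O_\Theta(\mu^C)$ is supported in $|x|\le3$, $d/4\le z\le2$, and $\beta(\ee^{i\zeta\cdot X}a)=\ee^{i\zeta\cdot X}O_\Theta(\mu^{-A})$ for $z\le1$.

\emph{Step 2: transport.} Let $\varphi$ be the phase of type (b) with $\varphi|_{s=0}=\zeta\cdot X/\mu$. By \eqref{near}, the characteristics from the support of $a$ are almost parallel lines, without caustics. By \eqref{up} they stay in $z\ge d/8$, and at $s=10$ they lie outside $\Omega$.

Apply Lemma \ref{wkb} to $a$, with zero source. Each order gains a factor $\Theta^{n+2}/\mu\le C\mu^{-1/2}$. Let $b$ be a sufficiently long partial sum, and put
\[h_1=\frac i\mu\int_0^{10}\ee^{i\mu\varphi}b\,\der s .\]
Integrating the equation for $\mathbf P$ over $s$ gives $-\frac12Ph_1=\ee^{i\zeta\cdot X}a$ on $\Omega$, and we have $\beta h_1=0$. Both identities hold up to truncation errors and terms that contain $\cR(G)$. So Lemma \ref{wave} yields
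\[|Lh_1-T|\le C\big(\mu^{-A}+\mu^C\|\cR(G)\|_{C^{k_1}(\Omega)}\big)\quad\text{on }\Omega,\]
for some $k_1=k_1(A)$. By \eqref{gauge} we can make $h_1$ tangential without changing the form of this estimate. It is still supported in $z\ge d/8$, and $h_1=O_\mu(\mu^C)$.

\emph{Step 3: conclusion.} Let $v_e=(w(d)h_1/w,0)$. By \eqref{w}, $\|v_e\|_k\le C_k\lambda_e^{k+C}$. The tensor $E(G)$ is the completion of $wF(u_*)$, so $\|\cR(G)\|_{C^{k_1}(\Omega)}\le C\|F(u_*)\|_{k_1+2}$ if $r$ is large. This proves the required estimate with $u_*$ in place of $u$. By \eqref{smooth}, any fixed norm of $u-u_*$ is smaller than any prescribed power of $1/\lambda_e$ once $r$ is large. Thus \eqref{tame} allows us to replace $u_*$ by $u$. This proves Proposition \ref{key} for high modes.

\subsection{Superpositions of null geodesics}
In the next lemma, $|T|_k$ is the supremum of the $Y$-derivatives, up to order $k$, of the $Y$-components of the density that corresponds to $T$.

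\begin{lemma}\label{rays}
There are $k_0$ and $z_1>0$ such that every smooth $T$ with compact support in $0<z\le z_1$ can be written on $|x|\le1$ as
\[T=\int[\Gamma]\,\der\pi+T'+T'',\]
with the following properties:
\begin{enumerate}
\item $\pi$ is a signed measure on $\cP_0$ of mass at most $C|T|_{k_0}$, and on $|x|\le2$ we have $|\int[\Gamma]\,\der\pi|_k\le C_k|T|_{k+k_0}$;
\item $|T'|_k\le C_k|T|_0$ for all $k$;
\item $T''$ at height $z$ is bounded by $Cz^{-C}$ times the $C^{k_0}$-norm of $(\delta T,\tr T)$ at heights in $[z/C,Cz]$;
\item $\pi$, $T'$ and $T''$ are supported at heights within a factor $C$ of those of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use pseudodifferential operators in the variable $Y$, with uniformly bounded symbols \cite[Section 18.1]{Ho} and with kernels supported at bounded distance from the diagonal. For a bump function $a(\theta)\ge0$ and a function $\phi(Y)$, let
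\[\cN_a\phi=\int[\Gamma_{Y,\theta}]\,a(\theta)\,(\chi\phi)(Y)\,\delta_0(q_Y(\theta))\,\der\theta\,\der Y,\]
where $\delta_0$ is the Dirac measure. The geodesic flow preserves $\mathsf m\,\delta_0(q_Y(\theta))\,\der\theta\,\der Y$, where $\mathsf m=z^2|\det\gamma|$. So, on $|x|\le2$ and with $\Gamma=\Gamma_{Y,\theta}$,
\begin{equation}\label{Na}
\cN_a\phi(Y)=\iint\theta\otimes\theta\;a(\Gamma'(s))\,(\chi\phi)(\Gamma(s))\,\frac{\mathsf m(Y)}{\mathsf m(\Gamma(s))}\,\der s\;\delta_0(q_Y(\theta))\,\der\theta .
\end{equation}
The integrand has compact support in $|s|<5$.

\emph{Step 1: the symbol.} Fix a unit covector $\Xi_0$. Since $p,q\ge2$, there are unit vectors $\omega_+\in\RR^p$ and $\omega_-\in\RR^q$ that are both annihilated by $\Xi_0$. Put $\theta_\pm=(\omega_+\pm\omega_-,0)$. Suppose that $a$ is supported within $\epsilon_0$ of $\theta_+$ or $\theta_-$, and that $\Xi/|\Xi|$ is within $\epsilon_0$ of $\Xi_0$.

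For $\phi=\ee^{i\Xi\cdot Y}$, write the relative phase in \eqref{Na} as $\Xi\cdot(\Gamma(s)-Y)=|\Xi|\,s\,t(s,\theta)$. By \eqref{geod}, $\partial_\theta t=\Xi_0+O(\epsilon_0)$. On the other hand $\partial_\theta q_Y=2\theta_\mp+O(\epsilon_0)$, and $\theta_\mp$ is orthogonal to $\Xi_0$ in the Euclidean sense. Hence $t$ can be used as one of the coordinates on the cone $q_Y=0$. Stationary phase for $\ee^{i|\Xi|st}$ now shows that $\ee^{-i\Xi\cdot Y}\cN_a\ee^{i\Xi\cdot Y}$ is a classical symbol of order $-1$ for these $\Xi$, uniformly as $z\to0$. Its principal part is
\begin{equation}\label{symbol}
2\pi\int\theta\otimes\theta\;a(\theta)\,\delta_0(\Xi\cdot\theta)\,\delta_0(q_Y(\theta))\,\der\theta .
\end{equation}

\emph{Step 2: spanning.} The tensor \eqref{symbol} lies in the space $\mathcal V(\Xi,q_Y)$ of elements of $S^2(\ker\Xi)$ that are trace free for $q_Y$. These spaces have constant dimension.

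Consider the limiting form $q_*(\omega,\upsilon)=\eta(\omega,\omega)$ on $\ker\Xi_0$. The vectors $\theta_\pm$ are null for it and not orthogonal to each other, so they are regular points of its null cone. This cone is either irreducible or consists of two hyperplanes, one through each of $\theta_\pm$. Therefore a quadratic form on $\ker\Xi_0$ that vanishes on the cone near both $\theta_\pm$ is a multiple of $q_*$. Dually, the tensors $\theta\otimes\theta$ for these $\theta$ span $\mathcal V(\Xi_0,q_*)$.

Thus finitely many sufficiently concentrated bumps $a$ give symbols \eqref{symbol} that span $\mathcal V(\Xi_0,q_*)$. The same holds for all nearby $\Xi$ and $q_Y$. By compactness of the sphere, we obtain finitely many bumps $a_i$ and conic cutoffs $b_i(\Xi)$ such that
\[\cN(\phi_i)=\sum\cN_{a_i}b_i(D)\phi_i\]
is an operator of order $-1$ whose principal symbol maps onto $\mathcal V(\Xi,q_Y)$ for $|x|\le2$, if $\epsilon$ and $z$ are small. Here the kernels of the $b_i(D)$ are cut off near the diagonal.

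\emph{Step 3: the parametrix.} Let $I$ be a scalar operator with principal symbol $|\Xi|$. On contravariant densities put $\cD=(\dv,I\tr)$. Its coefficients are uniformly bounded, by \eqref{geod}. Its symbol is surjective and has kernel $\mathcal V$. Since each $[\Gamma]$ is trace free and divergence free on $|x|\le2$, we have $\cD\cN=0$ modulo smoothing operators.

So $\Delta=\cN I^4\cN^*+\cD^*\cD$ and $\cD\cD^*$ are elliptic. Applying $\cD$ to $\Delta\Delta^{-1}=1$, where inverses denote parametrices, gives $\cD\Delta^{-1}=(\cD\cD^*)^{-1}\cD$. Hence, on $|x|\le1$,
\[1=\cN I^4\cN^*\Delta^{-1}+(\text{smoothing})+\cD^*(\cD\cD^*)^{-1}\cD .\]
The three terms give the three summands of $T$. Finally, $\cD T$ is a linear expression in $\delta T$ and $\tr T$, with coefficients bounded by powers of $1/z$.
\end{proof}

\subsection{Low modes}
Let $e$ be low, so that $\lambda_e\le2d^{-\kappa}$. Here we work at $G_0$. All tensors below are supported in $z\ge d/C$ and are $O_{d^{-\kappa}}(d^{-C})$. Those in Step 1 are even $O_{d^{-\kappa_0}}(d^{-C})$.

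We call such a tensor \emph{negligible} if it is $O(d^A)$ on $\Omega\cap\{z\le\sqrt d\}$. By \eqref{w}, its product with $w(d)/w$ is then $O(d^{A-1})$ on all of $\Omega$.

\emph{Step 1: removing the trace.} Let $T$ be the completion of $f$. Let $V$ be a null geodesic vector field for $g_+=z^{-2}G_0$ on $z\le1$, with $z^{-2}V$ close to the constant field $\partial_z+\omega_-$, where $\omega_-\in\RR^q$ is a unit vector. The variation $\phi\,V\otimes V$ of $g_+$ is trace free. Up to a term that contains $\cR(G_0)$, it changes the scalar curvature by
\[\dv_{g_+}\big(\dv_{g_+}(\phi V)V\big).\]
Integrating twice along $V$, starting from small $z$, we find a tensor $h_1$ such that $\tr(T-L_0h_1)$ consists of terms that contain $\cR(G_0)$. By \eqref{gauge} we may take $h_1$ to be tangential. For $T_1=T-L_0h_1$, both $\tr T_1$ and $\delta T_1$ are then $O(d^\infty)$, with all derivatives, on $z\le C\sqrt d$.

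We cut off $T_1$ at a large multiple of $\sqrt d$ and apply Lemma \ref{rays}. The term $T''$ is negligible.

\emph{Step 2: the smooth remainder.} All derivatives $\vartheta^k\partial_x^\alpha$ of $T'$ are $O(d^{-C})$, with an exponent independent of $k$ and $\alpha$. By \eqref{R} and \eqref{small}, for tangential $h$,
\[z^2(L_0h)^\top=-\tfrac12\vartheta(\vartheta-n)\big(h-(\tr_gh)g\big)+z^2\mathcal Eh,\]
where $\mathcal E$ is a differential operator in $\vartheta$ and $\partial_x$ whose coefficients are bounded with all such derivatives. Integration from $z=0$ inverts the first term and preserves bounds $O(z^a)$ for $a>n$. After $l$ iterations we get a tangential $h_2$ with $(L_0h_2-T')^\top=O(d^{-C}z^{2l})$. For large $l$ this error is negligible.

\emph{Step 3: passing to the tubes.} Fix $l$ and a finite set that is unisolvent for polynomials of degree less than $l$ on $\RR^{2n+1}$. Near a point $\Gamma\in\cP_0$ at height $z$, place a copy of this set in $\cP_0$, scaled by $C_lz^K$. By Lemma \ref{tubes}(3), we can replace each of its points by a nearby measure $\pi_j$. If $C_l$ is large, this is a small perturbation of the interpolation problem. So there are bounded measurable weights $t_j(\Gamma)$, boundedly many of them non-zero for each $\Gamma$, such that
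\[\Big|\phi(\Gamma)-\sum_jt_j(\Gamma)\int\phi\,\der\pi_j\Big|\le C_lz^{Kl}\|\phi\|_{C^l(\cP)}\]
for all functions $\phi$ on $\cP$. Put $\bar c_j=\int t_j\,\der\pi$ and
\[T_2=\int[\Gamma]\,\der\pi-\sum\bar c_jD_j .\]
The measure $\pi$ lives in $z\le C\sqrt d$. Hence, for $\psi$ supported in $|x|\le2$,
\begin{equation}\label{weak}
|T_2(\psi)|\le C_ld^{Kl/2-C}\|\psi\|_{C^l},
\end{equation}
where the norm refers to the coordinates $Y$ and the exponent $C$ is independent of $l$.

Let $f_2$ be the tensor $(w(d)/w)T_2^\top$, cut off between $|x|=1$ and $|x|=2$, and let
\[v_0=\Big(\frac{w(d)}w(h_1+h_2),\ \frac{w(d)}{w(d_j)}\bar c_j\Big).\]
We have shown that $\|v_0\|_k\le C_k\lambda_e^{k+C}$ and that $e=\cA v_0+f_2+O(d^{A-1})$ on $\Omega$. By \eqref{w} and \eqref{N}, $N'(u)v_0=O(d^A)$ as well. Therefore
\[e=F'(u)v_0+f_2+O(d^{A-1}).\]

\emph{Step 4: the discretisation error.} Expand $f_2$ into modes $e'$, with parameters $\zeta'$ and $d/C\le d'\le C\sqrt d$. If $e'$ is low, then \eqref{weak} bounds its coefficient by $C_ld^{Kl/2-\kappa_0l-C}=C_ld^{l-C}$. There are $O(d^{-C})$ such modes, so their sum is $O(d^A)$ for large $l$.

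For the high modes we use the solutions $v_{e'}$ from Section \ref{high}, with a large exponent $m'$ in place of $m$. Their coefficients are at most $C_kd^{-C}(1+d^\kappa|\zeta'|)^{-k}$ for every $k$, and
\[C^{-1}d^{-1}\le\lambda_{e'}\le C\lambda_e(1+d^\kappa|\zeta'|).\]
So the corresponding sum $v_1$ of the $v_{e'}$ satisfies $\|v_1\|_k\le C_k\lambda_e^{k+r}$ for large $r$. Its total error is at most a constant times $d^{m'-C}+\lambda_e^r\|F(u)\|_r$, where the exponent $C$ is independent of $m'$. Taking $v_e=v_0+v_1$ completes the proof of Proposition \ref{key}.\qed

\section{Exact solutions}\label{exact}

\subsection{An approximate right inverse}

\begin{proposition}\label{inverse}
There is an $s$ with the following property. If $z_0$ is small, $\|u\|_s\le1$ and $F(u)\ne0$, then there is a linear map $V(u)$ with
\[\|V(u)f\|_k\le C_k\big(\|f\|_{k+s}+\|u\|_{k+s}\|f\|_0\big),\qquad\|F'(u)V(u)f-f\|_0\le C\|F(u)\|_s\|f\|_s .\]
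\end{proposition}

\begin{proof}
Use Proposition \ref{key} with $m=2r_0+3$, and assume that $r\ge r_1$. Define $\Lambda$ by $\Lambda^{m+r}\|F(u)\|_r=1$. For a mode of scale $\lambda=\lambda_e\le\Lambda$, the error $R_e=e-F'(u)v_e$ satisfies $\|R_e\|_0\le C\lambda^{-m}$.

To estimate its higher norms, we compare $R_e$ with $R_e^*=e-F'(S_\lambda u)v_e$. Let $s_1=m+3r+r_0$. By \eqref{tame} and \eqref{smooth},
\[\|R_e-R_e^*\|_k\le C_k\lambda^{-m}(\lambda^k+\|u\|_{k+s_1}).\]
So $\|R_e^*\|_0\le C\lambda^{-m}$, while $\|R_e^*\|_l\le C_l\lambda^{l+C}$ for all $l$. We split $R_e^*$ at the scale $\lambda^{1+1/(k+r_0)}$ and use \eqref{smooth} with large $l$. This gives $\|R_e^*\|_k\le C_k\lambda^{k+r_0+1-m}$, and thus
\[\|R_e\|_k\le C_k\lambda^{-r_0-2}(\lambda^k+\|u\|_{k+s_1}).\]

Put $Rf=\sum f_eR_e$ and $V_0f=\sum f_ev_e$, both sums being over $\lambda_e\le\Lambda$. Then $F'(u)V_0=S_\Lambda-R$. By \eqref{modes},
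\[\|Rf\|_0\le Cz_0\|f\|_0,\qquad\|Rf\|_k\le C_k\big(\|f\|_{k-1}+\|u\|_{k+s_1}\|f\|_0\big)\quad(k\ge1).\]
Choose $z_0$ with $Cz_0\le\frac12$. By induction on $k$, the series $\bar f=\sum_{i\ge0}R^if$ converges in every norm, and $\|\bar f\|_k\le C_k(\|f\|_k+\|u\|_{k+s_1}\|f\|_0)$.

Let $V(u)f=V_0\bar f$. The first estimate follows from $\|V_0\bar f\|_k\le C_k\|\bar f\|_{k+r+r_0}$. Moreover $F'(u)V(u)f-f=S_\Lambda\bar f-\bar f$, and by \eqref{smooth} the norm $\|\cdot\|_0$ of this tensor is at most
\[C\Lambda^{-m-r}\|\bar f\|_{m+r+r_0}=C\|F(u)\|_r\|\bar f\|_{m+r+r_0}.\]
So we may take $s=2s_1$.
\end{proof}

\subsection{The iteration}
We use the scheme of Nash and Moser \cite{Na,Mo} with an approximate inverse, as in \cite{Ze}. We include the short argument, because $V(u)$ need not be continuous in $u$.

\begin{proof}[Proof of Theorem \ref{theo2}]
Let $\Lambda_0$ be large and $\Lambda_{i+1}=\Lambda_i^{3/2}$. Starting from $u_0=0$, and stopping if $F(u_i)=0$, define
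\[y_i=V(u_i)F(u_i),\qquad u_{i+1}=u_i-S_{\Lambda_i}y_i,\qquad\varepsilon_i=\|F(u_i)\|_0 .\]
The following estimates hold as long as $\|u_i\|_{s+r_1}\le1$, with constants independent of $\Lambda_0\ge2$ and $z_0$.

By \eqref{tame} and Proposition \ref{inverse}, $\|y_i\|_k\le C_k(1+\|u_i\|_{k+s+r_1})$. With $b=s+r_1+r_0$, \eqref{smooth} then gives $1+\|u_{i+1}\|_k\le C_k\Lambda_i^b(1+\|u_i\|_k)$. Since $\Lambda_0\cdots\Lambda_{i-1}\le\Lambda_i^2$, it follows that
\[\|u_i\|_k+\|F(u_i)\|_k+\|y_i\|_k\le C_k\Lambda_i^{2b+1},\]
where the exponent does not depend on $k$. By \eqref{smooth}, for all $k$ and $A$,
\[\|y_i-S_{\Lambda_i}y_i\|_k\le C\Lambda_i^{-A},\qquad\|F(u_i)\|_k\le C(\Lambda_i^{k+r_0}\varepsilon_i+\Lambda_i^{-A}).\]
Proposition \ref{inverse}, Taylor's formula and \eqref{tame} now give exponents $b_k$ and $B\ge b_{s+r_1}$ such that, for every $A$,
\begin{equation}\label{newton}
\|u_{i+1}-u_i\|_k\le C_{k,A}(\Lambda_i^{b_k}\varepsilon_i+\Lambda_i^{-A}),\qquad\varepsilon_{i+1}\le C_A(\Lambda_i^B\varepsilon_i^2+\Lambda_i^{-A}).
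\end{equation}

Let $a=2B+2$. Fix a large $\Lambda_0$, and then choose $z_0$ so small that $\varepsilon_0\le\Lambda_0^{-a}$. By induction, \eqref{newton} with $A=2a$ gives $\varepsilon_i\le\Lambda_i^{-a}$ and $\|u_i\|_{s+r_1}\le1$ for all $i$.

Furthermore, if $\varepsilon_i=O(\Lambda_i^{-a'})$ for some $a'\ge a$, then \eqref{newton} improves the exponent to $\frac23(2a'-B)\ge a'+\frac23$. Hence $\varepsilon_i=O(\Lambda_i^{-A})$ for every $A$. By \eqref{newton}, the $u_i$ converge in every norm to some $u=(h,c)$ with $F(u)=0$.

The metric $G=G_0+H(c)+wh$ is smooth and normal on $\Omega$. It differs from $G_0$ by $O(z^\infty)$ and satisfies $E(G)^\top=0$. Since $E(G)=O(z^\infty)$ and $\delta E(G)=0$, equations \eqref{bianchi} give $E(G)=0$. Thus $g_+^*=z^{-2}G$ is the required Einstein metric.
\end{proof}

\begin{remark}
The assumption $p,q\ge2$ was used twice. In Proposition \ref{waves} it provides dust of both signs. In Lemma \ref{rays} it ensures that every covector annihilates null directions that are almost tangent to the boundary. The second property fails for timelike covectors of a Lorentzian conformal structure, so that case needs a further idea.
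\end{remark}

\end{document}
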